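# Waldhausen's approximation and fibration theorems without cylinders or saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every exact functor satisfying Waldhausen's axioms App 1 and App 2 induces an equivalence of $K$-theory spectra. This holds for ordinary Waldhausen categories and for Waldhausen $\infty$-categories with weak equivalences. No cylinder functor, factorization axiom, additional colimits, or two-out-of-three property is assumed. More generally, a weak form of App 2 alone identifies the fibre of $K(F)$ with the $K$-theory of the kernel of $F$. The proof uses a fibration theorem whose only hypothesis is that each object has a cone.

## 1. Introduction

In this paper a *Waldhausen $\infty$-category* $(\mathcal C,w)$ is a pointed $\infty$-category with cofibrations and with weak equivalences satisfying the gluing axiom (see §2). Ordinary Waldhausen categories are examples. So are the Waldhausen quasicategories of Fiore [F], in which $w$ is the class of equivalences.

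An object $x$ is *acyclic* if $x\to0$ is in $w$. The acyclic objects span a full subcategory $\mathcal C^w$. We call $w$ *saturated* if it has the two-out-of-three property. We say that $\mathcal C$ has *factorizations* if every map is a cofibration followed by a weak equivalence.

Waldhausen's axioms for an exact functor $F:\mathcal A\to\mathcal B$ are the following.

- **(App 1)** $F$ reflects weak equivalences.
- **(App 2)** Every map $Fa\to b$ factors as $Fa\to Fa'\xrightarrow{\sim}b$, where the first map is the image of a cofibration $a\rightarrowtail a'$.

### Previous results

Waldhausen [W, 1.6.7] proved that these axioms make $K(F)$ an equivalence if both categories are saturated and $\mathcal A$ has a cylinder functor satisfying the cylinder axiom. Schlichting [Sc, Theorem 10] replaced the cylinder functor by factorizations in $\mathcal A$.

Sagave [Sa] and Cisinski [C1, Proposition 2.14] weakened App 2. Cisinski and Blumberg–Mandell [BM] related the axioms to equivalences of simplicial localizations, and [C2, §7.6] does this for $\infty$-categories. All of these approximation theorems assume saturation and factorizations. Mochizuki [Mo] has variants based instead on calculi of fractions.

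When $w$ is the class of equivalences, saturation is automatic. In that setting Barwick [B, §8] proved approximation when all maps are cofibrations. Fiore [F, Theorem 4.6] proved it under App 1, App 2 and a third hypothesis: $\mathcal A$ has, and $F$ preserves, finite colimits, or at least colimits of diagrams of equivalences indexed by connected finite posets.

Waldhausen's fibration theorem [W, 1.6.4] has a similar history. Schlichting replaced its cylinder functor by factorizations, and Raptis [R, Theorem 2.7] removed the extension axiom. Saturation and factorizations remain in that statement.

### New results

We remove these auxiliary hypotheses. We use only the following condition, of which App 2 is the case $y=b$.

**(App)** For every map $Fa\to b$ there are a cofibration $a\rightarrowtail a'$, a cofibration $b\rightarrowtail y$ that is a weak equivalence, and a weak equivalence $Fa'\to y$, forming a commutative square

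$$\begin{array}{ccc}Fa&\longrightarrow&b\\ \downarrow&&\downarrow\\ Fa'&\longrightarrow&y.\end{array}$$

**Theorem A (approximation).** *Let $F:(\mathcal A,w)\to(\mathcal B,w)$ be an exact functor of Waldhausen $\infty$-categories satisfying (App). Let $\ker F\subset\mathcal A$ be the full subcategory of objects $a$ with $Fa$ acyclic. Then*
$$K(\ker F,w)\longrightarrow K(\mathcal A,w)\longrightarrow K(\mathcal B,w)$$
*is a cofibre sequence of spectra. Thus $K(F)$ is an equivalence if and only if $K(\ker F,w)\simeq0$. This holds whenever $F$ reflects acyclic objects, and in particular whenever $F$ satisfies App 1.*

The null-homotopy of the composite comes from its factorization through $K(\mathcal B^w,w)\simeq0$.

A *cone* on an object $x$ is a cofibration $x\rightarrowtail c$ such that $c\cup_x z$ is acyclic for every weak equivalence $x\to z$. If $w$ is saturated, this just says that $c$ is acyclic. No functoriality is required.

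**Theorem B (fibration).** *Suppose every object of $(\mathcal C,w)$ has a cone. For every class of weak equivalences $v\subset w$, the sequence*
$$K(\mathcal C^w,v)\longrightarrow K(\mathcal C,v)\longrightarrow K(\mathcal C,w)$$
*is a cofibre sequence of spectra.*

Factorizations imply the existence of cones, by Lemma 6.1 applied to the identity functor.

With saturation we also obtain the unstable conclusions, still without factorizations.

**Theorem C.** *Suppose that $F$ is exact and satisfies (App), and that the weak equivalences of $\mathcal B$ are saturated. Put $u=F^{-1}(w)$. Then $|uS_n\mathcal A|\to|wS_n\mathcal B|$ is an equivalence for every $n$, and $\mathcal A[u^{-1}]\to\mathcal B[w^{-1}]$ is an equivalence of $\infty$-categories.*

**Corollary D.** *An exact functor of Waldhausen quasicategories in the sense of [F] that satisfies App 1 and App 2 is an equivalence of $\infty$-categories, and every map in its source and target is a cofibration. In particular, the third hypothesis of Fiore's theorem follows from the first two.*

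Theorem A contains Cisinski's criterion for exact functors (see [R, Theorem 2.6]). That criterion allows $a\to a'$ to be any map and $b\to y$ any weak equivalence, but assumes saturation and factorizations in both categories. To deduce (App), first factor $a\to a'$, and then factor $Fa'\cup_{Fa}b\to y$. We do not treat the weakly exact functors of [BM].

Section 8 gives an application in which factorizations, saturation and App 1 all fail. It also shows that Theorem C needs saturation, and that App 2 cannot be restricted to cofibrations $Fa\rightarrowtail b$. The latter example contradicts [F, Theorem 4.18] as stated.

Several ingredients of the proof are classical. Testing contractibility on finite posets is due to Waldhausen and Schlichting [Sc, Lemma 14]; see also [F, Proposition 5.7]. The relative $S_\bullet$-construction and the application of additivity to cones come from [W, §§1.5–1.6]. Applying App 2 to a map out of a coproduct appears in [F, Lemma 4.4], where it is credited to Raptis.

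The main change is that we never replace a diagram by a cofibrant diagram mapping *to* it. We only attach objects to it along cofibrations. This gives an excision theorem, which lets us use additivity even though cones are not functorial.

## 2. Conventions and standard facts

All $\infty$-categories are essentially small, and subcategories are closed under equivalences. A *wide* subcategory contains all objects and all equivalences. We write $\iota\mathcal C$ for the maximal subgroupoid and
$$|\mathcal C|=\operatorname{colim}_{[k]\in\Delta^{op}}\operatorname{Map}([k],\mathcal C)$$
for the classifying space.

An *$\infty$-category with cofibrations* is a pointed $\infty$-category with a wide subcategory of cofibrations containing all maps $0\to x$. Pushouts of cofibrations along arbitrary maps are required to exist and to be cofibrations.

A *class of weak equivalences* is a wide subcategory $w$ satisfying the *gluing axiom*: a map of spans
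$$(y\leftarrowtail x\to z)\longrightarrow(y'\leftarrowtail x'\to z')$$
with components in $w$ induces a map of pushouts in $w$. The pairs $(\mathcal C,w)$ are Barwick's labeled Waldhausen $\infty$-categories [B, §9]. *Exact* functors preserve zero objects, cofibrations, pushouts along cofibrations, and weak equivalences when these are specified.

A full subcategory is *closed* if it contains $0$ and contains $y\cup_xz$ whenever it contains the three objects of a span $y\leftarrowtail x\to z$. It inherits the ambient cofibrations. Preimages of closed subcategories under exact functors are closed, and $\mathcal C^w$ is closed by gluing.

A pullback of $\infty$-categories with cofibrations along exact functors is again an $\infty$-category with cofibrations. Its cofibrations, and pushouts along them, are componentwise.

**Lemma 2.1.** *Let $x\rightarrowtail y$ be a cofibration in $(\mathcal C,w)$.*

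1. *If $x\to z$ is in $w$, so is $y\to y\cup_xz$.*
2. *If $y\to z$ and the composite $x\to z$ are in $w$, then $y/x$ is acyclic.*
3. *If $x\to y$ is in $w$ and $x$ is acyclic, then $y$ is acyclic.*

*Proof.* Apply gluing to the following maps of spans, respectively:
$$\begin{aligned}(y\leftarrowtail x=x)&\to(y\leftarrowtail x\to z),\\ (y\leftarrowtail x\to0)&\to(z=z\to0),\\ (y\leftarrowtail x=x)&\to(y=y\to0).\qquad\square\end{aligned}$$

We identify $S_n\mathcal C$ with the $\infty$-category of chains $0=x_0\rightarrowtail x_1\rightarrowtail\dots\rightarrowtail x_n$. A map $x\to y$ is a cofibration if all the *corner maps*
$$y_{j-1}\cup_{x_{j-1}}x_j\to y_j$$
are cofibrations. Weak equivalences are levelwise.

We write $K(\mathcal C)$ for the connective $K$-theory spectrum with respect to the equivalences, so that $\Omega^\infty\Sigma K(\mathcal C)=|\iota S_\bullet\mathcal C|$. Cofibres of maps of spectra are written as quotients.

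We use the **additivity theorem** ([W, 1.4.2]; for $\infty$-categories, [B, §7] and [FP]). It states that $(x\rightarrowtail y)\mapsto(x,y/x)$ induces an equivalence
$$K(S_2\mathcal C)\simeq K(\mathcal C)\oplus K(\mathcal C).$$
The inverse is the sum of the maps induced by $x\mapsto(x=x)$ and $z\mapsto(0\rightarrowtail z)$. These maps are natural in $\mathcal C$, so taking cofibres gives the following form.

**(Add)** Let $\mathcal C'\subset\mathcal C$ and $\mathcal D'\subset\mathcal D$ be closed. Let $(G'\rightarrowtail G):\mathcal C\to S_2\mathcal D$ be an exact functor carrying $\mathcal C'$ into $S_2\mathcal D'$. Then $G_*\simeq G'_*+(G/G')_*$ as maps $K(\mathcal C)/K(\mathcal C')\to K(\mathcal D)/K(\mathcal D')$.

Let $w_m\mathcal C\subset\operatorname{Fun}([m],\mathcal C)$ be the full subcategory of chains of weak equivalences, with levelwise cofibrations. The $K$-theory of $(\mathcal C,w)$ is
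$$K(\mathcal C,w)=\operatorname{colim}_{[m]\in\Delta^{op}}K(w_m\mathcal C).\tag{2.1}$$
This is the usual spectrum. Indeed, $\iota S_nw_m\mathcal C\simeq\operatorname{Map}([m],wS_n\mathcal C)$, and likewise for the iterated $S_\bullet$-construction.

On connective spectra, $\Omega^\infty\Sigma$ preserves geometric realizations and detects equivalences. In particular $\Omega^\infty\Sigma K(\mathcal C,w)\simeq|wS_\bullet\mathcal C|$. Each $wS_n(\mathcal C^w)$ has a terminal object, so
$$K(\mathcal C^w,w)\simeq0.\tag{2.2}$$

## 3. A cofinality lemma

**Lemma 3.1.** *Let $\mathcal C$ be an $\infty$-category with an initial object, let $t\subset u$ be wide subcategories, and let $\mathcal D\subset\mathcal C$ be a full subcategory. Assume:*

- *(a) If $x\to y$ is in $t$ and $x\to z$ is in $u$, then $y\cup_xz$ exists in $\mathcal C$. Moreover, $z\to y\cup_xz$ is in $t$ and $y\to y\cup_xz$ is in $u$.*
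- *(b) Every object of $\mathcal C$ has a map in $t$ to an object of $\mathcal D$.*

*Then $|u\mathcal D|\to|u\mathcal C|$ is an equivalence.*

*Proof. Step 1.* Let $P$ be a finite poset and $X:P\to u\mathcal C$ a functor. We construct a functor $Z:P\to u\mathcal D$ and a transformation $X\to Z$ with components in $t$.

Fix $\alpha\in P$ and choose a map $X(\alpha)\to d$ in $t$ with $d\in\mathcal D$. Let $\alpha_!:\mathcal C\to\operatorname{Fun}(P,\mathcal C)$ be left adjoint to evaluation at $\alpha$. Thus $(\alpha_!x)(\beta)$ is $x$ if $\beta\ge\alpha$ and is initial otherwise. By (a), the pushout
$$X'=X\cup_{\alpha_!X(\alpha)}\alpha_!d$$
exists pointwise, and hence in $\operatorname{Fun}(P,\mathcal C)$. Its values are
$$X'(\beta)=\begin{cases}X(\beta)\cup_{X(\alpha)}d&\text{if }\beta\ge\alpha,\\ X(\beta)&\text{otherwise.}\end{cases}$$
The components of $X\to X'$ lie in $t$, and $X'(\alpha)=d$.

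The functor $X'$ again lands in $u\mathcal C$. To see this, let $\beta\le\gamma$. If $\beta\ge\alpha$, then $X'(\beta)\to X'(\gamma)$ is the pushout of $X(\beta)\to X(\gamma)$ along a map in $t$. Otherwise it is the composite $X(\beta)\to X(\gamma)\to X'(\gamma)$. In both cases it lies in $u$.

Perform this operation once for each element of $P$, in an order refining the partial order. A later operation does not change the value at an earlier element. The final diagram is the required $Z$.

*Step 2.* By Quillen's Theorem A for $\infty$-categories [L, 4.1.3.1 and 4.1.1.3], it suffices to show that
$$J=u\mathcal D\times_{u\mathcal C}(u\mathcal C)_{x/}$$
is weakly contractible for each object $x$.

By simplicial approximation, every homotopy class of maps $|\partial\Delta^n|\to|J|$ is represented on an iterated barycentric subdivision of $\partial\Delta^n$. Such a subdivision is the nerve of a finite poset. So it suffices to show that every map $f:P\to J$ from a finite poset, possibly empty, factors through a weakly contractible poset.

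Let $P^\triangleleft$ be $P$ with a least element $-\infty$ adjoined. The map $f$ is a functor $X:P^\triangleleft\to u\mathcal C$ with $X(-\infty)=x$ and $X(P)\subset\mathcal D$. Step 1 extends it to a functor
$$P^\triangleleft\times[1]\to u\mathcal C$$
that sends every element other than $(-\infty,0)$ into $\mathcal D$.

Let $R$ be the poset of those other elements. Since $P^\triangleleft\times[1]=R^\triangleleft$, we obtain an extension $R\to J$ of $f$. The poset $R$ deformation retracts onto $P^\triangleleft\times\{1\}$ via $(\alpha,i)\le(\alpha,1)$. The latter poset has a least element, so $R$ is weakly contractible. $\square$

The next lemma verifies (b) for categories of chains.

**Lemma 3.2.** *Let $\mathcal E$ be an $\infty$-category with cofibrations and $\mathcal M$ a closed subcategory. Let $\tau$ be a wide subcategory of the cofibrations that is stable under pushout along arbitrary maps. Suppose every object has a map in $\tau$ to an object of $\mathcal M$.*

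*Then every chain $e_1\to\dots\to e_n$ maps to a chain $m_1\to\dots\to m_n$ in $\mathcal M$, with all components in $\tau$. If $e\in S_n\mathcal E$, we can arrange that $m\in S_n\mathcal M$ and that $e\to m$ is a cofibration in $S_n\mathcal E$.*

*Proof.* Put $e_0=m_0=0$. Inductively choose a map
$$m_{j-1}\cup_{e_{j-1}}e_j\to m_j$$
in $\tau$ with $m_j\in\mathcal M$. The map $e_j\to m_j$ is a pushout of $e_{j-1}\to m_{j-1}$ followed by the chosen map, so it is in $\tau$. In the same way, $m_{j-1}\to m_j$ is a cofibration if $e_{j-1}\to e_j$ is one. The corner maps are the chosen maps. $\square$

## 4. Excision

Call an exact functor $p:\mathcal E\to\mathcal B$ of $\infty$-categories with cofibrations *split* if it has a fully faithful exact left adjoint $s$ such that
$$e\cup_{spe}spe'\to e'\quad\text{is a cofibration for every cofibration }e\rightarrowtail e'.\tag{4.1}$$
Taking $e=0$ shows that each counit map is a cofibration. Condition (4.1) then says that $e\mapsto(spe\rightarrowtail e)$ is an exact functor $\mathcal E\to S_2\mathcal E$.

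**Lemma 4.1.** *Let $p$ be split and put $\mathcal N=p^{-1}(0)$. Then $s$ and the inclusion $i$ of $\mathcal N$ induce an equivalence $K(\mathcal B)\oplus K(\mathcal N)\simeq K(\mathcal E)$. In particular, $p$ induces $K(\mathcal E)/K(\mathcal N)\simeq K(\mathcal B)$.*

*Proof.* The formula $q(e)=e/spe$ defines an exact functor $\mathcal E\to\mathcal N$. We have $ps\simeq\mathrm{id}$, $qi\simeq\mathrm{id}$, $pi\simeq0$ and $qs\simeq0$. Additivity gives $s_*p_*+i_*q_*\simeq\mathrm{id}$. $\square$

We say that $\mathcal N$ is *closed under extensions* if, for a cofibration $x\rightarrowtail y$, the conditions $x,y/x\in\mathcal N$ imply $y\in\mathcal N$.

**Theorem 4.2 (excision).** *Let $\mathcal M,\mathcal N$ be closed subcategories of an $\infty$-category with cofibrations $\mathcal E$, with $\mathcal N$ closed under extensions. Suppose every object $e$ has a cofibration $e\rightarrowtail m$ with $m\in\mathcal M$ and $m/e\in\mathcal N$. Then*
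$$K(\mathcal M)/K(\mathcal M\cap\mathcal N)\longrightarrow K(\mathcal E)/K(\mathcal N)$$
*is an equivalence.*

*Proof.* Let $\tau$ consist of the cofibrations with quotient in $\mathcal N$. It is stable under pushout. It is closed under composition because $\mathcal N$ is closed under extensions.

Let $T_k(\mathcal E,\mathcal N)\subset S_{k+1}\mathcal E$ be the closed subcategory of chains $e_0\rightarrowtail\dots\rightarrowtail e_k$ of maps in $\tau$. As $k$ varies these form a simplicial $\infty$-category with cofibrations, which is Waldhausen's relative $S_\bullet$-construction.

Let $tS_n\mathcal E$ be the wide subcategory of those cofibrations in $S_n\mathcal E$ whose components lie in $\tau$. Naturally in $[k]$, we have
$$\iota S_nT_k(\mathcal E,\mathcal N)\simeq\operatorname{Map}([k],tS_n\mathcal E).$$
Indeed, both sides are the space of diagrams $[k]\times\{1<\dots<n\}\to\mathcal E$ in which all edges and all corner maps are cofibrations, and the edges in the $[k]$-direction lie in $\tau$. Therefore
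$$\operatorname{colim}_k\,\iota S_nT_k(\mathcal E,\mathcal N)\simeq|tS_n\mathcal E|.\tag{4.2}$$

We next recall why, naturally in the pair $(\mathcal E,\mathcal N)$,
$$K(\mathcal E)/K(\mathcal N)\simeq\operatorname{colim}_kK(T_k(\mathcal E,\mathcal N)).\tag{4.3}$$
The functor $T_k(\mathcal E,\mathcal N)\to\mathcal E$, $e\mapsto e_0$, is split, with left adjoint given by constant chains. Its kernel is $S_k\mathcal N$, which is also the kernel for the pair $(\mathcal N,\mathcal N)$. By Lemma 4.1, the square
$$\begin{array}{ccc}K(\mathcal N)&\to&K(\mathcal E)\\ \downarrow&&\downarrow\\ K(T_k(\mathcal N,\mathcal N))&\to&K(T_k(\mathcal E,\mathcal N))\end{array}$$
is a pushout. Take the colimit over $k$. For the pair $(\mathcal N,\mathcal N)$, the category $tS_n\mathcal N$ consists of all cofibrations and so has an initial object. By (4.2) the lower left corner becomes zero, which proves (4.3).

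Now apply (4.2) and (4.3) to both $(\mathcal E,\mathcal N)$ and $(\mathcal M,\mathcal M\cap\mathcal N)$. It remains to show that $|tS_n\mathcal M|\to|tS_n\mathcal E|$ is an equivalence for each $n$. This follows from Lemma 3.1 with $u=t$. Hypothesis (a) holds because $t$ is stable under pushout, and (b) is Lemma 3.2. $\square$

We will use excision in the following form.

**Proposition 4.3.** *Let $p:\mathcal E\to\mathcal B$ be split and let $\mathcal M\subset\mathcal E$ be closed. Suppose every object of $\mathcal E$ has a cofibration, inverted by $p$, to an object of $\mathcal M$. Let $\mathcal B'\subset\mathcal B$ be closed and put $\mathcal M'=\mathcal M\cap p^{-1}\mathcal B'$. Then $p$ induces an equivalence*
$$K(\mathcal M)/K(\mathcal M')\simeq K(\mathcal B)/K(\mathcal B').$$

*Proof.* The subcategory $\mathcal N=p^{-1}(0)$ is closed and is closed under extensions. It contains the quotient of every cofibration inverted by $p$. Theorem 4.2 and Lemma 4.1 give
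$$K(\mathcal M)/K(\mathcal M\cap\mathcal N)\simeq K(\mathcal B).$$
The restriction $p^{-1}\mathcal B'\to\mathcal B'$ and the subcategory $\mathcal M'$ satisfy the same hypotheses, and $\mathcal M'\cap\mathcal N=\mathcal M\cap\mathcal N$. Hence we also have
$$K(\mathcal M')/K(\mathcal M\cap\mathcal N)\simeq K(\mathcal B').$$
Both equivalences are induced by $p$, so the result follows by taking cofibres. $\square$

## 5. Proof of Theorem B

**Lemma 5.1.** *Let $x\rightarrowtail c$ be a cone.*

1. *If $x\to y$ is a weak equivalence, then $y\rightarrowtail c\cup_xy$ is a cone.*
2. *If $x'\rightarrowtail x$ is a cofibration, then $x'\rightarrowtail c$ is a cone.*

*Proof.* Part (1) holds because weak equivalences compose. For (2), let $x'\to z$ be a weak equivalence. By Lemma 2.1(1), so is $x\to x\cup_{x'}z$. Hence $c\cup_{x'}z=c\cup_x(x\cup_{x'}z)$ is acyclic. $\square$

*Proof of Theorem B.* Put
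$$Q_m=K(v_m\mathcal C)/K(v_m(\mathcal C^w)).$$
We claim that the constant-chain functor $\delta:\mathcal C\to v_m\mathcal C$ induces an equivalence $Q_0\to Q_m$.

Granting the claim, (2.1) gives an equivalence
$$K(\mathcal C)/K(\mathcal C^w)\xrightarrow{\ \simeq\ }K(\mathcal C,v)/K(\mathcal C^w,v).\tag{5.1}$$
The same holds with $w$ in place of $v$. Comparing the two and using (2.2) proves the theorem.

Evaluation at $0$ is a left inverse to $\delta$. So it suffices to show that $\delta_*:Q_0\to Q_m$ is surjective on homotopy groups.

Let $\mathcal E=v_m\mathcal C\times_{\mathcal C}S_2\mathcal C$ be the $\infty$-category of pairs $(X,y)$ consisting of a chain $X\in v_m\mathcal C$ and a cofibration $X_0\rightarrowtail y$. A map $(X,y)\to(X',y')$ is a cofibration if $X\to X'$ and $y\cup_{X_0}X'_0\to y'$ are cofibrations.

The projection $p(X,y)=X$ is split. Its left adjoint is $X\mapsto(X,X_0)$, and the map in (4.1) is the cofibration $(X',y\cup_{X_0}X_0')\to(X',y')$.

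Define a functor $Y:\mathcal E\to v_m\mathcal C$ by
$$Y(X,y)=\delta y\cup_{\delta X_0}X,\qquad\text{so that}\qquad Y_i=y\cup_{X_0}X_i.$$
There is a natural cofibre sequence
$$X\rightarrowtail Y(X,y)\longrightarrow\delta(y/X_0).\tag{5.2}$$
It defines an exact functor $\mathcal E\to S_2v_m\mathcal C$. Indeed, it preserves pushouts along cofibrations because colimits commute. For a cofibration $(X,y)\rightarrowtail(X',y')$, the corner map $Y\cup_XX'\to Y'$ is levelwise a pushout of $y\cup_{X_0}X_0'\rightarrowtail y'$, and so is a cofibration.

Consider the closed subcategories
$$\mathcal M=Y^{-1}\big(v_m(\mathcal C^w)\big),\qquad \mathcal M'=\mathcal M\cap p^{-1}\big(v_m(\mathcal C^w)\big).$$
Given $(X,y)\in\mathcal E$, choose a cone $y\rightarrowtail c$. By Lemma 5.1(2), $X_0\rightarrowtail c$ is a cone. Each $X_0\to X_i$ is in $w$, so $(X,c)\in\mathcal M$. The map $(X,y)\to(X,c)$ is a cofibration inverted by $p$. Proposition 4.3 therefore shows that
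$$p_*:K(\mathcal M)/K(\mathcal M')\to Q_m$$
is an equivalence.

Put $\sigma(X,y)=y/X_0$. On $\mathcal M'$, all three terms of (5.2) are levelwise acyclic. Thus $\sigma$ induces a map $K(\mathcal M)/K(\mathcal M')\to Q_0$, and (Add) gives
$$Y_*\simeq p_*+\delta_*\sigma_*$$
as maps $K(\mathcal M)/K(\mathcal M')\to Q_m$. But $Y_*\simeq0$, because $Y$ carries all of $\mathcal M$ into $v_m(\mathcal C^w)$. Hence $\delta_*\sigma_*\simeq-p_*$ is an equivalence, and $\delta_*$ is surjective on homotopy groups. $\square$

## 6. Proof of Theorem A

Let $F$ satisfy (App) and put $u=F^{-1}(w)$. Since $F$ is exact, $u$ is a class of weak equivalences on $\mathcal A$ containing the given one. Moreover $\mathcal A^u=\ker F$.

**Lemma 6.1.** *Every object of $(\mathcal A,u)$ and every object of $(\mathcal B,w)$ has a cone.*

*Proof.* Let $a\in\mathcal A$, and apply (App) to the fold map $F(a\vee a)\simeq Fa\vee Fa\to Fa$. We obtain
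$$(i_0,i_1):a\vee a\rightarrowtail I,\qquad j:Fa\rightarrowtail y,\qquad r:FI\to y,$$
with $j,r\in w$ and $r\circ Fi_0\simeq j\simeq r\circ Fi_1$. Let $a\rightarrowtail c$ be the pushout of $(i_0,i_1)$ along $(0,\mathrm{id}):a\vee a\to a$. We show that $Fa\rightarrowtail Fc$ is a cone.

Let $f:Fa\to z$ be a weak equivalence. Form $T=FI\cup_{Fa}z$ using $Fi_1$ and $f$, and form $y'=y\cup_{Fa}z$ using $j$ and $f$. By gluing, $r$ induces a weak equivalence $T\to y'$.

The map $Fa\to T$ induced by $Fi_0$ is a cofibration. It is the composite $Fa\rightarrowtail Fa\vee z\to T$, and the second map is the pushout of $Fa\vee Fa\rightarrowtail FI$ along $\mathrm{id}\vee f$.

The composite $Fa\to T\to y'$ is homotopic to $j$ followed by $y\to y'$. It is therefore a weak equivalence, by Lemma 2.1(1). By Lemma 2.1(2), the quotient
$$T/Fa\simeq Fc\cup_{Fa}z$$
is acyclic. So $Fa\rightarrowtail Fc$ is a cone. Since $F$ is exact, $a\rightarrowtail c$ is then a cone in $(\mathcal A,u)$.

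Finally, let $b\in\mathcal B$. Applying (App) to $F0\to b$ gives a cofibration $b\rightarrowtail b'$ and a weak equivalence $Fa\to b'$. By Lemma 5.1(1), $b'$ has a cone. By Lemma 5.1(2), so does $b$. $\square$

Theorem B now gives a cofibre sequence
$$K(\ker F,w)\to K(\mathcal A,w)\to K(\mathcal A,u).$$
It remains to show that $K(\mathcal A,u)\to K(\mathcal B,w)$ is an equivalence.

**A factorization of $F$.** Let $\mathcal R\subset S_2\mathcal B$ consist of the cofibrations that are weak equivalences. It is closed by gluing. Let
$$\mathcal E=\mathcal A\times_{\mathcal B}\operatorname{Fun}([1],\mathcal B)\times_{\mathcal B}\mathcal R.$$
Its objects, written $(a,y,b)$, consist of an object $a\in\mathcal A$ and a diagram
$$Fa\longrightarrow y\overset{\sim}{\leftarrowtail}b.$$
We give $\operatorname{Fun}([1],\mathcal B)$ the levelwise cofibrations. So a map $(a,y,b)\to(a',y',b')$ is a cofibration exactly when $a\to a'$, $b\to b'$ and $y\cup_bb'\to y'$ are cofibrations.

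The functor $p(a,y,b)=b$ is split. Its left adjoint is $s(b)=(0,b,b)$, and the map in (4.1) is the cofibration $(a,y\cup_bb',b')\to(a',y',b')$.

Let $\mathcal M\subset\mathcal E$ consist of the objects for which $Fa\to y$ is a weak equivalence. It is closed by gluing. Given $(a,y,b)\in\mathcal E$, apply (App) to $Fa\to y$. This produces a cofibration
$$(a,y,b)\rightarrowtail(a',y',b)\quad\text{with}\quad(a',y',b)\in\mathcal M,\tag{6.1}$$
and $p$ inverts it.

Call a map in $\mathcal M$ a weak equivalence if its first component is in $u$ and its other two components are in $w$. Then $F$ is the composite of the exact functors
$$(\mathcal A,u)\xrightarrow{\ i\ }(\mathcal M,w)\xrightarrow{\ p\ }(\mathcal B,w),\qquad i(a)=(a,Fa,Fa).$$
The functor $q(a,y,b)=a$ satisfies $qi=\mathrm{id}$, and there are natural weak equivalences
$$(a,y,b)\longrightarrow(a,y,y)\longleftarrow(a,Fa,Fa)\tag{6.2}$$
between exact endofunctors of $\mathcal M$. Hence $i$ induces equivalences $|uS_n\mathcal A|\simeq|wS_n\mathcal M|$ and $K(\mathcal A,u)\simeq K(\mathcal M,w)$.

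We also have
$$\mathcal M^w=\mathcal M\cap p^{-1}(\mathcal B^w).\tag{6.3}$$
Indeed, if $b$ is acyclic, then $y$ is acyclic by Lemma 2.1(3). The composite $Fa\to y\to0$ is then a weak equivalence.

**Conclusion.** By (2.2) there is a commutative diagram
$$\begin{array}{ccccc}K(\mathcal A)/K(\mathcal A^u)&\to&K(\mathcal M)/K(\mathcal M^w)&\to&K(\mathcal B)/K(\mathcal B^w)\\ \downarrow&&\downarrow&&\downarrow\\ K(\mathcal A,u)&\to&K(\mathcal M,w)&\to&K(\mathcal B,w).\end{array}$$
The outer vertical maps are equivalences by Lemma 6.1 and (5.1). The lower left map is an equivalence by (6.2). The upper right map is an equivalence by Proposition 4.3, using (6.1) and (6.3).

The left square shows that the middle vertical map is surjective on homotopy groups. The right square shows that it is injective. Hence every map in the diagram is an equivalence, and the cofibre sequence of Theorem A follows.

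If $F$ reflects acyclic objects, then $\ker F=\mathcal A^w$, and $K(\ker F,w)\simeq0$ by (2.2). $\square$

## 7. Proofs of Theorem C and Corollary D

*Proof of Theorem C.* Keep the notation $\mathcal E,\mathcal M,p,s,i$ of §6, and put $\bar u=p^{-1}(w)$ on $\mathcal E$.

On $\mathcal M$, this class agrees with the weak equivalences defined in §6. Indeed, if $b\to b'$ is in $w$, then saturation shows first that $y\to y'$ is in $w$, and then that $Fa\to Fa'$ is in $w$.

Let $\Phi$ denote either $S_n$ or $\operatorname{Fun}([n],-)$, with levelwise weak equivalences. The map induced by $F$ is the composite
$$|u\Phi\mathcal A|\xrightarrow{\ i\ }|\bar u\Phi\mathcal M|\longrightarrow|\bar u\Phi\mathcal E|\xrightarrow{\ p\ }|w\Phi\mathcal B|.$$
The first map is an equivalence by (6.2). The last has homotopy inverse $s$, because the counit $sp\to\mathrm{id}$ lies in $\bar u$.

For the middle map, apply Lemma 3.1 to $\Phi\mathcal M\subset\Phi\mathcal E$, with $t\subset\bar u$ the class of cofibrations in $\Phi\mathcal E$ inverted by $p$. Hypothesis (a) follows from exactness of $p$. Hypothesis (b) follows from (6.1) and Lemma 3.2.

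Taking $\Phi=S_n$ proves the first assertion.

For the second, we use Mazel-Gee's theorem [MG]: for any $\infty$-category $\mathcal C$ with a wide subcategory $w$, the localization $\mathcal C[w^{-1}]$ is naturally the $\infty$-category associated with the simplicial space $[n]\mapsto|w\operatorname{Fun}([n],\mathcal C)|$. We have just shown that $F$ induces a levelwise equivalence of these simplicial spaces. $\square$

*Proof of Corollary D.* Here $w$ is the class of equivalences, and by App 1 so is $u$. Theorem C says that $F$ is an equivalence.

Let $f$ be a map of $\mathcal A$. App 2 gives $Ff\simeq h\circ Fg$, with $g$ a cofibration and $h$ an equivalence. Since $F$ is fully faithful, $f$ is $g$ followed by an equivalence. So $f$ is a cofibration.

Every map of $\mathcal B$ is equivalent to some $Ff$, and hence is also a cofibration. Finally, $\mathcal A$ has an initial object and all pushouts, so it has finite colimits, and the equivalence $F$ preserves them. $\square$

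## 8. Examples and limits of the results

### 8.1. An application without factorizations or saturation

Let $\mathcal A$ be the ordinary category of pointed semi-simplicial sets $X:\Delta_{\mathrm{inj}}^{op}\to\mathrm{Set}_*$ with finitely many non-base simplices in total. The cofibrations are the injections.

Let $\mathcal B$ be the $\infty$-category of finite pointed spaces, with all maps as cofibrations and the equivalences as weak equivalences. Then $K(\mathcal B)$ is Waldhausen's $A(*)$.

Let $FX$ be the homotopy colimit of $X$ in pointed spaces. Since $\Delta_{\mathrm{inj}}$ is weakly contractible, the underlying space of $FX$ is the geometric realization of $X$. The functor $F$ is exact.

*The functor $F$ satisfies App 2.* Up to equivalence, any map $FX\to Y$ in $\mathcal B$ is a finite sequence of cell attachments. So it suffices to realize the attachment of one cell, along $\varphi:S^{n-1}\to FX$, by an inclusion $X\subset X'$ in $\mathcal A$.

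Repeatedly adjoining fillers for all horns embeds $X$ in a Kan semi-simplicial set $X^\infty$. Every Kan semi-simplicial set underlies a Kan simplicial set [RS; Mc]. Hence $\varphi$ is represented by a semi-simplicial map $\partial\Delta^n\to X^\infty$.

This map lands in an extension $X_1\supset X$ obtained by finitely many horn fillings, for which $FX\simeq FX_1$. Attaching an $n$-simplex to $X_1$ gives $X'$.

Let $u$ be the class of maps inverted by $F$. Theorems A and C give
$$K(\mathcal A,u)\simeq A(*),\qquad\mathcal A[u^{-1}]\simeq\mathcal B.$$

*The category $(\mathcal A,u)$ does not have factorizations.* Let $S^0$ have one non-base vertex and no other non-base simplices. Under any map $X\to S^0$, a vertex sent to the non-base vertex is not a face of any edge. So if the fold map factors as $S^0\vee S^0\rightarrowtail X\to S^0$, then $FX$ has at least three components.

Now let $w\subset u$ consist of the surjective maps in $u$. This class satisfies gluing, and it still has no factorizations. For a nonzero $X$ with $FX$ contractible, the maps $0\to X\to0$ show that both saturation and App 1 fail. But $F$ reflects acyclic objects, so Theorem A gives $K(\mathcal A,w)\simeq A(*)$ as well.

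### 8.2. Theorem C needs saturation

Let $\mathcal V$ be the category of finite-dimensional vector spaces over a field $k$. Put $\mathcal A=\operatorname{Fun}([1],\mathcal V)$ and $\mathcal B=\mathcal V\times\mathcal V$, with all maps as cofibrations. Let $F(\varphi:U\to W)=(U,W)$.

Declare $(f,g)$ to be a weak equivalence of $\mathcal B$ if $f$ is surjective and $g$ is bijective. Give $\mathcal A$ the preimage class. Gluing and App 1 hold.

App 2 also holds. Given $(f,g):(U,W)\to(U',W')$, use the object $(g\varphi,0):U\oplus U'\to W'$ and the surjection $(f,\mathrm{id}):U\oplus U'\to U'$.

The functor $\varphi\mapsto\operatorname{im}\varphi$ inverts the weak equivalences of $\mathcal A$. It distinguishes $\mathrm{id}:k\to k$ from $0:k\to k$, although these objects have the same image under $F$. So both conclusions of Theorem C fail. In particular, Theorem A cannot be proved one simplicial degree at a time.

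### 8.3. The map $a\to a'$ in (App) must be a cofibration

This is well known; compare [We, V.2.3]. Consider the identity functor from finite abelian $p$-groups with split injections to finite abelian $p$-groups with all injections. Take the isomorphisms as weak equivalences.

App 1 holds, and every map lifts. But on $K_0$ the functor induces a map from a free abelian group of infinite rank to $\mathbb Z$.

### 8.4. It is not enough to approximate cofibrations

The Cofibration Approximation Theorem [F, Theorem 4.18] asserts that an exact functor of Waldhausen quasicategories is a $K$-equivalence under these hypotheses:

- it satisfies App 1;
- it satisfies App 2 for cofibrations $Fa\rightarrowtail b$;
- it is full on homotopy classes of equivalences, both between objects and between chains of cofibrations.

Let $F$ be reduction modulo $2$, from finitely generated free $\mathbb Z/4$-modules to finite-dimensional $\mathbb F_2$-vector spaces. Take the split injections as cofibrations.

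A square matrix over $\mathbb Z/4$ is invertible exactly when its reduction is, so App 1 holds. Any injection $Fa\to b$ is isomorphic under $Fa$ to the reduction of an inclusion $a\to a\oplus a''$. In adapted bases, an isomorphism between the reductions of two chains of split injections is an invertible block triangular matrix. It lifts to an invertible block triangular matrix over $\mathbb Z/4$.

So all the hypotheses hold. However,
$$K_1(\mathbb Z/4)=(\mathbb Z/4)^\times\cong\mathbb Z/2,\qquad K_1(\mathbb F_2)=0.$$

The proof in [F] uses pushouts in the subcategory of cofibrations, and these need not exist. The introduction of [F] mentions an additional colimit hypothesis on that subcategory. It is absent from the statement of the theorem, and our example does not address the version that includes it.
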